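\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{ask}{Open problem}[section]

\title{There Is No Factor-Universal Cellular Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cellular automaton factor-simulates another one if, after rescaling space and time, it has the other as a factor. Delorme, Mazoyer, Ollinger and Theyssier asked whether a single automaton can factor-simulate all others, and Boyer and Theyssier showed that one can do so for all automata with a persistent state. We prove that the general answer is negative in every dimension. For each odd $q\geq5$ we give an explicit nearest-neighbor automaton with $2q+14$ states, made of walls and counters, whose factor simulators all have at least $\sqrt q/2$ states, whatever their radius. As corollaries, factor simulation has no maximal element, and some automaton with $48$ states is not factor-simulated by any binary automaton.
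\end{abstract}

\section{Introduction}

Some cellular automata (CA) can reproduce the evolution of every other one, with blocks of cells playing the role of single cells \cite{AC87}. This property, intrinsic universality, is common: the Game of Life has it \cite{DR99}. The simulation only takes place on well-formed configurations, and nothing is required of the others. In dynamical terms, the simulated automaton is a subsystem of a rescaling of the simulator.

The dual way to compare dynamical systems is through factors. Here \emph{every} configuration of the simulator must decode to a configuration of the simulated automaton, and the decoding must commute with the dynamics. Delorme, Mazoyer, Ollinger and Theyssier \cite{DMOT11}, extending the grouping order of \cite{MR99}, studied three simulation relations, based on subsystems, factors, and factors of subsystems. The first and third have universal elements. They left open whether the second has one.

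The closest result is due to Boyer and Theyssier \cite{BT10}. They built a CA that factor-simulates every one-dimensional CA with a \emph{persistent} state, that is, a state that a cell never leaves. Such a state gives the decoding somewhere to send ill-formed patterns. They also ruled out universal objects in some other classes by recursion-theoretic arguments, as Hochman \cite{Ho09} did for effective $\Z^d$-systems with $d\geq2$. To our knowledge, the question for the class of all CA has remained open.

In this article we answer it: there is no factor-universal CA, in any dimension. The obstruction is the number of states. We define a family of CA $G_q$ with $2q+14$ states, and show that any CA that factor-simulates $G_q$ has at least $\sqrt q/2$ states. This holds for every radius, every rescaling and every continuous decoding.

Our counter draws on the walls-and-counters construction \cite{DPST11,BDPST15}, in the form that Esnay, N\'u\~nez and T\"orm\"a \cite{ENT22} developed for generic limit sets. Their task is to control a CA although most of its initial content is arbitrary, and we take one device from their solution. A counter with carries has an eventual period fixed by the geometry of its segment, whatever its initial digits \cite[Lemma 7.7]{ENT22}. Their solution also resembles ours in that walls let data through and clocks with coprime periods run through all combinations of phases \cite[proof of Lemma 7.8]{ENT22}.

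We use coprime periods against the simulator. Suppose that $m$ of its cells encode $m'$ cells of $G_q$. The grid of blocks can be placed at about $m/m'$ essentially different offsets, and since the simulator commutes with the shift, each offset decodes to an orbit of $G_q$. A single ring of cells thus carries all these orbits at once. If their periods are long and nearly coprime, the ring has too few configurations to hold all combinations of phases.

The difficulty is that we do not choose the decoding. It may fill most of the ring with arbitrary patterns, and the different offsets may decode to almost the same thing. So the period must be insensitive to the initial digits and yet sensitive to small displacements of the walls. Where \cite{ENT22} cleans segments and merges them one at a time, we send carries in both directions and through the walls. All segments then form one counter from the start, and its period is governed by the trace of a product of matrices that records the arrangement of the walls.

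The resulting counter is a driven chip-firing game, or sandpile. The linear algebra that constrains its period is standard \cite{Dh90,BG92}, and coprime cycles were used to obtain long chip-firing periods in \cite{KNTG94}. Telling words apart by products of $2\times2$ matrices is also an old idea, see \cite{TZ94}. The proofs below do not depend on any of the cited results.

Section~\ref{sec:def} fixes the terminology and Section~\ref{sec:prelim} collects some algebraic lemmas. Section~\ref{sec:constr} defines $G_q$ and bounds its periods. The main theorem and its corollaries are proved in Section~\ref{sec:obstr}, and Section~\ref{sec:future} lists open questions.

\section{Definitions}
\label{sec:def}

Let $\A$ be a finite alphabet, and give $\A^{\Z^d}$ the product topology. The \emph{shift} by $v\in\Z^d$ is defined by $(\sigma^vx)_i=x_{i+v}$, and we write $\e=(1,0,\dots,0)$. A \emph{cellular automaton} is a continuous map $F\colon\A^{\Z^d}\to\A^{\Z^d}$ that commutes with all shifts. The elements of $\A$ are its \emph{states}. Words are indexed from $0$. For a nonempty word $w$, we denote by $w^\infty$ the two-way infinite periodic sequence with a copy of $w$ starting at position $0$.

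\begin{definition}
Let $F$ and $H$ be CA on $\A^{\Z^d}$ and $\B^{\Z^d}$. We say that $F$ \emph{factor-simulates} $H$ if there exist a continuous surjection $\pi\colon\A^{\Z^d}\to\B^{\Z^d}$, a finite-index subgroup $\Lambda\leq\Z^d$, an injective homomorphism $\theta\colon\Lambda\to\Z^d$, integers $t,t'\geq1$ and vectors $y,y'\in\Z^d$ such that
\[
\pi\circ\sigma^v=\sigma^{\theta(v)}\circ\pi\quad(v\in\Lambda),
\qquad
\pi\circ\sigma^yF^t=\sigma^{y'}H^{t'}\circ\pi .
\]
A $d$-dimensional CA is \emph{factor-universal} if it factor-simulates every $d$-dimensional CA.
\end{definition}

In \cite{DMOT11,BT10}, a rescaling packs cells into blocks, iterates the automaton and composes it with a shift, and both automata may be rescaled. A factor map between two rescalings, whether it acts block by block or as a sliding block code, gives a map $\pi$ as above. Our definition also allows reflections and oblique blocks. A negative result for it therefore applies to all these variants.

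We write $\Q_2$ for the $2$-adic numbers, $\Z_2$ for the $2$-adic integers and $\val$ for the $2$-adic valuation. A \emph{unit} is an element of valuation $0$.

\section{Preliminary results}
\label{sec:prelim}

From now on $q\geq5$ is an odd integer. For $j\in\{0,1\}$ and a word $w\in\{0,1\}^\ell$, let
\[
T(j)=\begin{pmatrix}q+2j&-2\\2&0\end{pmatrix},
\qquad
T(w)=T(w_0)\cdots T(w_{\ell-1}).
\]
Then $\det T(w)=4^\ell$, and $T(w)\equiv\diag(1,0)\pmod2$ when $\ell\geq1$. The first lemma is the classical formula for a periodic continuant.

\begin{lemma}
\label{lem:det}
Let $N\geq3$ and $w\in\{0,1\}^N$. Consider the matrix indexed by $\Z/N\Z$ with entries $q+2w_i$ at $(i,i)$, $-2$ at $(i,i\pm1)$ and $0$ elsewhere. Its determinant is the odd integer
\[
M(w)=\tr T(w)-2^{N+1}.
\]
\end{lemma}

\begin{proof}
Expand the determinant over permutations. The two rotations $i\mapsto i\pm1$ contribute $-2^N$ each. Every other nonzero term corresponds to a tiling of $\Z/N\Z$ by single sites $i$, of weight $q+2w_i$, and adjacent pairs, of weight $-4$. Since the lower right entry of $T(j)$ is zero, expanding $\tr T(w)$ over closed paths gives the same sum over tilings.
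\end{proof}

For $\xi\in2\Z_2$, put $g_j(\xi)=2/(q+2j-2\xi)\in2\Z_2$, and let $g_w=g_{w_0}\circ\dots\circ g_{w_{\ell-1}}$. Writing $\tilde w$ for the reversal of $w$, direct multiplication gives
\begin{equation}
\label{eq:slopes}
T(w)\binom1\xi=\text{unit}\cdot\binom1{g_w(\xi)},
\qquad
(1,-\xi)\,T(w)=\text{unit}\cdot\bigl(1,-g_{\tilde w}(\xi)\bigr).
\end{equation}

\begin{lemma}
\label{lem:val}
Let $w\neq w'$ be binary words of equal length that first differ at index $i$. Then $\val(g_w(\xi)-g_{w'}(\xi))=2i+2$ for all $\xi\in2\Z_2$.
\end{lemma}

\begin{proof}
For $\eta,\eta'\in2\Z_2$, the difference $g_j(\eta)-g_{j'}(\eta')$ is a unit times $4(j'-j+\eta-\eta')$. Its valuation is $2$ if $j\neq j'$, and $2+\val(\eta-\eta')$ if $j=j'$. Apply the first case at index $i$, and the second at the indices $i-1,\dots,0$.
\end{proof}

The next lemma is our source of coprimality. Define
\[
\Res(\alpha,\delta;\alpha',\delta')=(\alpha\delta'-\alpha'\delta)^2-4(\alpha-\alpha')(\delta'-\delta).
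\]

\begin{lemma}
\label{lem:gcd}
Let $r\geq1$, and let $\lambda,\lambda'$ be algebraic integers with $\lambda\lambda'=4^r$. Let $\alpha,\delta,\alpha',\delta'$ be algebraic numbers with $\Res(\alpha,\delta;\alpha',\delta')\neq0$. Suppose that
\[
M_n=\alpha\lambda^n+\delta\lambda'^n-2^{rn+1},
\qquad
M'_n=\alpha'\lambda^n+\delta'\lambda'^n-2^{rn+1}
\]
are odd rational integers for all large $n$. Then $\gcd(M_n,M'_n)$ is bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Choose an integer $C\geq1$ such that $C\alpha$, $C\delta$, $C\alpha'$ and $C\delta'$ are algebraic integers. Put $\Delta=\alpha\delta'-\alpha'\delta$, $Z=2^{rn}$ and $\gamma=\gcd(M_n,M'_n)$. The algebraic integers $C^2(\delta'M_n-\delta M'_n)$ and $C^2(\alpha M'_n-\alpha'M_n)$ are divisible by $\gamma$. Hence, modulo $\gamma$,
\[
C^2\Delta\lambda^n\equiv2C^2(\delta'-\delta)Z,
\qquad
C^2\Delta\lambda'^n\equiv2C^2(\alpha-\alpha')Z .
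\]
Multiplying these and using $(\lambda\lambda')^n=Z^2$, we see that $\gamma$ divides $Z^2C^4\Res(\alpha,\delta;\alpha',\delta')$. As $\gamma$ is odd, it divides $C^4\Res(\alpha,\delta;\alpha',\delta')$. This is a nonzero algebraic integer independent of $n$, and $\gamma$ divides its norm.
\end{proof}

\section{Construction of the counters}
\label{sec:constr}

The one-dimensional CA $G_q$ has the alphabet $\B_q=\{0,1\}\times\{0,\dots,q+6\}$, which we view as two layers.
\begin{itemize}
\item The \emph{Wall Layer} $\beta\in\{0,1\}^\Z$ never changes. Cell $i$ is a wall if $\beta_i=1$, and its \emph{capacity} is $a_i=q+2\beta_i$.
\item The \emph{Counter Layer} holds a digit $c_i$ in each cell. Cell $i$ \emph{carries} if $c_i\geq a_i$. We put $\kappa_i=1$ in that case and $\kappa_i=0$ otherwise. The digit is updated by
\begin{equation}
\label{eq:rule}
c_i\longmapsto c_i+1-a_i\kappa_i+2\kappa_{i-1}+2\kappa_{i+1}.
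\end{equation}
\end{itemize}
The new digit is positive. It is at most $(q+1)+5$ if the cell does not carry, and at most $6+5\leq q+6$ if it does. So $G_q$ is a well-defined nearest-neighbor CA with $2q+14$ states.

For $\beta\in\{0,1\}^\Z$, define an operator on bounded real sequences by
\[
(L_\beta z)_i=a_iz_i-2z_{i-1}-2z_{i+1}.
\]
Since $a_i\geq q>4$, it is invertible. The solution $z=z(\beta)$ of $L_\beta z=\mathbf1$ satisfies $|z_i|\leq1/(q-4)\leq1$. One should think of $z_i$ as the frequency with which cell $i$ carries.

\begin{lemma}
\label{lem:rates}
Let $\beta=w^\infty$ with $|w|\geq3$. Then $z(\beta)$ is periodic, and its entries are rational numbers that are $2$-adic units. Their least common denominator, denoted $\omega(\beta)$, divides $M(w)$.
\end{lemma}

\begin{proof}
By uniqueness, $z(\beta)$ has period $|w|$. It therefore solves a linear system with the matrix of Lemma~\ref{lem:det}, and Cramer's rule shows that $M(w)z(\beta)$ is integral. As $M(w)$ is odd, each $z_i$ lies in $\Z_2$. Reducing $L_\beta z=\mathbf1$ modulo $2$ gives $z_i\equiv1$.
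\end{proof}

The next lemma holds whatever the initial digits are, so $G_q$ needs no cleaning phase.

\begin{lemma}
\label{lem:period}
Let $y\in\B_q^\Z$ have a periodic Wall Layer $\beta$. If $G_q^{t+P}(y)=G_q^t(y)$ for some $t\geq0$ and $P\geq1$, then $\omega(\beta)$ divides $P$.
\end{lemma}

\begin{proof}
Let $n_i\in\{0,\dots,P\}$ be the number of carries of cell $i$ at the times $t,\dots,t+P-1$. Summing \eqref{eq:rule} over these times gives $L_\beta n=P\cdot\mathbf1$. Hence $Pz(\beta)=n$ is integral.
\end{proof}

For example, if $q=5$ and $\beta=(100)^\infty$, the frequencies are $7/13$, $9/13$, $9/13$, so every temporal period is a multiple of $13$. We now show that a single defect in a periodic arrangement of walls forces an exponentially long period.

\begin{lemma}
\label{lem:long}
Let $b$ be a nonempty binary word, and let $w\neq b^\ell$ be a binary word of length $\ell|b|$. There exists $\varepsilon>0$ such that for all large $n$,
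\[
\omega\bigl((wb^{n-\ell})^\infty\bigr)\geq\varepsilon\,(q/4)^{n|b|/2}.
\]
\end{lemma}

\begin{proof}
Write $\beta=(wb^{n-\ell})^\infty$, $\bar\beta=b^\infty$ and $\bar z=z(\bar\beta)$. The sequence $\zeta=z(\beta)-\bar z$ satisfies $|\zeta_i|\leq2$ and
\begin{equation}
\label{eq:zeta}
a_i\zeta_i-2\zeta_{i-1}-2\zeta_{i+1}=2(\bar\beta_i-\beta_i)\bar z_i ,
\end{equation}
where $a_i=q+2\beta_i$. By Lemma~\ref{lem:rates}, each $\zeta_i$ is a difference of two units, so it lies in $2\Z_2$.

We claim that $\zeta$ does not vanish at two consecutive sites. Suppose that $\zeta_{i-1}=\zeta_i=0$, and let $j\geq i$ be minimal with $\beta_j\neq\bar\beta_j$. Equation~\eqref{eq:zeta} at the sites $i,\dots,j-1$ gives $\zeta_{j-1}=\zeta_j=0$. At site $j$ it then gives $\zeta_{j+1}=\pm\bar z_j$, which is a unit. This contradiction proves the claim.

Wherever $\beta_i=\bar\beta_i$, equation~\eqref{eq:zeta} yields $|\zeta_i|\leq(4/q)\max(|\zeta_{i-1}|,|\zeta_{i+1}|)$. By induction, $|\zeta_i|\leq2(4/q)^k$ if $i$ is at distance at least $k$ from all copies of $w$. Halfway between two copies there are two consecutive sites at distance at least $(n-\ell)|b|/2-1$ from them. For one of these sites $i$, the number $\omega(\beta)\omega(\bar\beta)\zeta_i$ is a nonzero integer. Thus
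\[
1\leq2\,\omega(\beta)\,\omega(\bar\beta)\,(4/q)^{(n-\ell)|b|/2-1},
\]
and $\omega(\bar\beta)$ does not depend on $n$.
\end{proof}

\section{Obstruction to universality}
\label{sec:obstr}

\subsection{Statement and setting}

Our main result does not even require the decoding to be surjective.

\begin{theorem}
\label{thm:main}
Let $F$ be a CA on $\A^{\Z^d}$, and let $\pi\colon\A^{\Z^d}\to\B_q^\Z$ be a continuous map such that
\[
\pi\circ\sigma^{m\e}=\sigma^{m'}\circ\pi,
\qquad
\pi\circ F=G_q^s\circ\pi
\]
for some integers $m,m',s\geq1$. Denote by $\varphi(x)$ the Wall Layer of $\pi(x)$. If $\varphi$ is not constant, then $q\leq4|\A|^2$.
\end{theorem}

We fix these data until the theorem is proved. By compactness and the first identity, there exists $R$ such that $\varphi(x)_i$ only depends on the cells of $x$ in
\[
[im/m'-R,\ im/m'+R]\times[-R,R]^{d-1}.
\]
Choose a prime $K>4R+2$. We only consider configurations that have period $K$ in each of the last $d-1$ directions, and we regard them as configurations on the cylinder $\Z\times(\Z/K\Z)^{d-1}$. When $d=1$, the cylinder is just $\Z$.

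Fix a state $0\in\A$, and write $\mathbf0$ for the corresponding uniform configuration. Then $\varphi(\mathbf0)=b^\infty$ for a word $b$ of length $m'$. A configuration $u$ on the cylinder is \emph{finite} if finitely many of its cells are nonzero. In that case $\varphi(u)$ differs from $b^\infty$ in finitely many positions, and we call $u$ \emph{visible} if $\varphi(u)\neq b^\infty$. We write $u+u'$ for the superposition of configurations with disjoint supports, and $\tau=\sigma^{-m\e}$ for the translation by one block to the right.

Since $\varphi$ is not constant, we have $\varphi(x)_i\neq\varphi(\mathbf0)_i$ for some $x\in\A^{\Z^d}$ and some $i$. Keeping only the cells on which $\varphi(x)_i$ depends, we obtain a visible finite configuration $u_0$ supported in $\Z\times[-R,R]^{d-1}$.

The set of \emph{offsets} is
\[
V=\{0,\dots,\lceil m/m'\rceil-1\}\times(\Z/K\Z)^{d-1}.
\]
It satisfies
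\begin{equation}
\label{eq:count}
|V|\,m'\geq mK^{d-1}.
\end{equation}
In words, the decodings at all offsets together have at least as many cells as the configuration they come from.

\subsection{The matrix of a finite configuration}

Let $B=T(b)$. Its trace is odd and its determinant is $4^{m'}$. By Hensel's lemma, its eigenvalues $\lambda,\lambda'$ lie in $\Z_2$, with $\val\lambda=0$ and $\val\lambda'=2m'$. Put
\[
\mu=\lambda'/\lambda,\qquad D=\diag(\lambda,\lambda'),\qquad
S=\begin{pmatrix}1&\xi'\\ \xi&1\end{pmatrix},
\]
where $\xi=B_{21}/(\lambda-B_{22})$ and $\xi'=B_{12}/(\lambda'-B_{11})$. Both $\xi$ and $\xi'$ lie in $2\Z_2\cap\Q(\lambda)$, and $S^{-1}BS=D$. Note that $\val\mu=2m'$, so $\mu^k\to0$ in $\Q_2$. All limits in this subsection and the next are $2$-adic.

Let $u$ be finite. Choose $i<j$ such that $\varphi(u)$ agrees with $b^\infty$ outside the window $[im',jm')$, and let $w$ be the word that $\varphi(u)$ has in this window. Define the matrix $\Phi(u)$ by
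\begin{equation}
\label{eq:Phi}
S^{-1}T(w)S=D^{-i}\,\Phi(u)\,D^{j}.
\end{equation}
Enlarging the window by one block multiplies both sides by $D$ on the same side, so $\Phi(u)$ does not depend on the window. It has determinant $1$ and entries in $\Q(\lambda)$. The left side of \eqref{eq:Phi} is congruent to $\diag(1,0)$ modulo $2$, so $\Phi_{11}(u)$ is a unit. We may thus define
\[
\psi(u)=\frac{\Phi_{21}(u)}{\Phi_{11}(u)},
\qquad
\chi(u)=\frac{\Phi_{12}(u)}{\Phi_{11}(u)} .
\]

\begin{lemma}
\label{lem:Phi}
Let $u$ and $u'$ be finite.
\begin{enumerate}
\item If $u$ is not visible, then $\psi(u)=0$. If $u$ is visible, then $\psi(u)$ and $\chi(u)$ are nonzero, and $\val\psi(u)$ is even.
\item We have $\Phi(\tau u)=D\Phi(u)D^{-1}$, and hence $\psi(\tau u)=\mu\psi(u)$.
\item For all large $k$ we have $\Phi(u+\tau^ku')=\Phi(u)D^k\Phi(u')D^{-k}$, and $u+\tau^ku'$ is visible if $u$ or $u'$ is.
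\item As $k\to\infty$,
\[
\mu^{-k}\bigl(\psi(u+\tau^ku')-\psi(u)\bigr)\longrightarrow\frac{\psi(u')}{\Phi_{11}(u)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $u$ is not visible, then $\Phi(u)$ is the identity. Suppose that $u$ is visible, so that the word $w$ in \eqref{eq:Phi} differs from $w'=b^{j-i}$. Denote the left side of \eqref{eq:Phi} by $W$. By \eqref{eq:slopes}, the first column of $W$ is a unit multiple of
\[
\binom{1-\xi'g_w(\xi)}{g_w(\xi)-\xi}.
\]
Since the first column of $S$ is an eigenvector of $B$, we have $\xi=g_{w'}(\xi)$. Lemma~\ref{lem:val} now shows that $W_{21}/W_{11}=\mu^{-i}\psi(u)$ is nonzero and has even valuation. The same is then true of $\psi(u)$.

The first row of $S^{-1}$ is a unit multiple of $(1,-\xi')$, which is a left eigenvector of $B$. By \eqref{eq:slopes}, we get $\xi'=g_{\tilde w'}(\xi')$, and $W_{12}$ is a unit multiple of $\xi'-g_{\tilde w}(\xi')$. This is nonzero by Lemma~\ref{lem:val}, so $\chi(u)\neq0$.

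(2) The sequence $\varphi(\tau u)$ is $\varphi(u)$ moved $m'$ positions to the right. Apply \eqref{eq:Phi} to it with $i+1$ and $j+1$ in place of $i$ and $j$.

(3) For large $k$, locality provides a $j$ with the following properties. The differences of $\varphi(u)$ from $b^\infty$ lie to the left of $jm'$, and those of $\varphi(\tau^ku')$ lie to its right. The sequence $\varphi(u+\tau^ku')$ agrees with the former on the left and with the latter on the right. This proves the claim on visibility. Multiplying the identities \eqref{eq:Phi} for two windows that meet at $jm'$ gives $\Phi(u+\tau^ku')=\Phi(u)\Phi(\tau^ku')$, and we conclude by (2).

(4) Write $\Phi=\Phi(u)$ and $h=\mu^k\psi(u')$. By (3) and $\det\Phi=1$,
\[
\psi(u+\tau^ku')-\psi(u)
=\frac{\Phi_{21}+\Phi_{22}h}{\Phi_{11}+\Phi_{12}h}-\frac{\Phi_{21}}{\Phi_{11}}
=\frac{h}{\Phi_{11}(\Phi_{11}+\Phi_{12}h)} .
\]
The claim follows since $h\to0$.
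\end{proof}

\subsection{Comparing offsets}

The following lemma is the reason why distinct offsets cannot decode to the same thing. If they did, a shift of the simulator would displace the walls by a fraction of a cell.

\begin{lemma}
\label{lem:noeigen}
Let $v\neq v'$ be offsets and $p=v-v'$. There is no nonzero $c\in\Q_2$ such that $\psi(\sigma^pu)=c\,\psi(u)$ for all finite $u$.
\end{lemma}

\begin{proof}
Suppose that such a $c$ exists. By Lemma~\ref{lem:Phi}(1), $\sigma^{jp}u_0$ is visible for all $j\geq0$, and $\val c$ is even.

Assume first that $p_i\neq0$ in $\Z/K\Z$ for some $i\geq2$. As $K$ is prime, we can choose $j$ with $jp_i=(K-1)/2$. Since $K>4R+2$, the support of $\sigma^{jp}u_0$ then avoids $\Z\times[-R,R]^{d-1}$. So $\sigma^{jp}u_0$ is not visible, a contradiction.

Otherwise $p=p_1\e$ with $0<|p_1|<m/m'$. Then $\sigma^{mp}=\tau^{-p_1}$, and Lemma~\ref{lem:Phi}(2) gives
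\[
c^m\psi(u_0)=\psi(\sigma^{mp}u_0)=\mu^{-p_1}\psi(u_0).
\]
Taking valuations, we get $m\val c=-2m'p_1$. As $\val c$ is even, $m$ divides $m'p_1$. This contradicts $0<|m'p_1|<m$.
\end{proof}

\begin{lemma}
\label{lem:separate}
There exist finite configurations $x$ and $y$ such that $\sigma^vy$ is visible for every $v\in V$, and the numbers $\rho_v=\psi(\sigma^vx)\,\chi(\sigma^vy)$, $v\in V$, are pairwise distinct.
\end{lemma}

\begin{proof}
Let $y$ be a superposition of the configurations $\sigma^{-v}u_0$ for $v\in V$, moved far apart by powers of $\tau$. By Lemma~\ref{lem:Phi}(3), each $\sigma^vy$ is visible. Hence $\chi_v=\chi(\sigma^vy)$ is nonzero.

Say that a finite $x$ \emph{separates} two offsets $v,v'$ if $\chi_v\psi(\sigma^vx)\neq\chi_{v'}\psi(\sigma^{v'}x)$. Choose $x$ that separates as many pairs as possible, and suppose that it does not separate some $v\neq v'$.

Take any finite $u'$, and put $x_k=x+\tau^ku'$. By Lemma~\ref{lem:Phi}(4), we have $\psi(\sigma^{v''}x_k)\to\psi(\sigma^{v''}x)$ for every offset $v''$. So for large $k$, every pair separated by $x$ is also separated by $x_k$. By maximality, $x_k$ does not separate $v$ and $v'$ either. Therefore
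\[
\chi_v\bigl(\psi(\sigma^vx_k)-\psi(\sigma^vx)\bigr)
=\chi_{v'}\bigl(\psi(\sigma^{v'}x_k)-\psi(\sigma^{v'}x)\bigr).
\]
Divide by $\mu^k$ and let $k\to\infty$. By Lemma~\ref{lem:Phi}(4),
\[
\frac{\chi_v}{\Phi_{11}(\sigma^vx)^2}\,\psi(\sigma^vu')
=\frac{\chi_{v'}}{\Phi_{11}(\sigma^{v'}x)^2}\,\psi(\sigma^{v'}u').
\]
The two coefficients are nonzero and do not depend on $u'$. Since $u=\sigma^{v'}u'$ ranges over all finite configurations, this contradicts Lemma~\ref{lem:noeigen}.
\end{proof}

\begin{lemma}
\label{lem:res}
There exists a finite $u$ such that every $\sigma^vu$ with $v\in V$ is visible, and the numbers $\alpha_v=\Phi_{11}(\sigma^vu)$ and $\delta_v=\Phi_{22}(\sigma^vu)$ satisfy
\[
\Res(\alpha_v,\delta_v;\alpha_{v'},\delta_{v'})\neq0\qquad\text{for all offsets }v\neq v'.
\]
\end{lemma}

\begin{proof}
Take $x$ and $y$ from Lemma~\ref{lem:separate}, and let $u=x+\tau^ky$ with $k$ large. Each $\sigma^vu$ is visible by Lemma~\ref{lem:Phi}(3). With $X=\Phi(\sigma^vx)$ and $Y=\Phi(\sigma^vy)$, the same item gives
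\[
\alpha_v=X_{11}Y_{11}+\mu^kX_{12}Y_{21},
\qquad
\delta_v=X_{22}Y_{22}+\mu^{-k}X_{21}Y_{12}.
\]
As $k\to\infty$, the number $\alpha_v$ tends to the unit $\alpha_v^*=X_{11}Y_{11}$, and $\mu^k\delta_v$ tends to $\alpha_v^*\rho_v$. Consequently
\[
\mu^{2k}\Res(\alpha_v,\delta_v;\alpha_{v'},\delta_{v'})
\longrightarrow(\alpha_v^*\alpha_{v'}^*)^2(\rho_{v'}-\rho_v)^2\neq0 .
\]
Since $V$ is finite, any large enough $k$ works for all pairs.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u$ as in Lemma~\ref{lem:res}. Choose a window of $\ell$ blocks of length $m'$ outside which all the sequences $\varphi(\sigma^vu)$, $v\in V$, agree with $b^\infty$. Let $w_v\neq b^\ell$ be the word that $\varphi(\sigma^vu)$ has in this window. For large $n$, let
\[
x_n=\sum_{j\in\Z}\tau^{jn}u .
\]
By locality, $\varphi(\sigma^vx_n)$ is a shift of $(w_vb^{n-\ell})^\infty$. Put $\omega_v=\omega(\varphi(\sigma^vx_n))$. Below, the constants $\varepsilon,\varepsilon',C>0$ do not depend on $n$.

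By Lemma~\ref{lem:long}, we have $\omega_v\geq\varepsilon(q/4)^{nm'/2}$ for every offset $v$. By Lemma~\ref{lem:rates} and \eqref{eq:Phi}, $\omega_v$ divides the odd integer
\[
M(w_vb^{n-\ell})=\tr\bigl(\Phi(\sigma^vu)D^n\bigr)-2^{nm'+1}
=\alpha_v\lambda^n+\delta_v\lambda'^n-2^{nm'+1}.
\]
Lemmas~\ref{lem:gcd} and~\ref{lem:res} therefore give $\gcd(\omega_v,\omega_{v'})\leq C$ for $v\neq v'$. The least common multiple of finitely many positive integers is at least their product divided by the product of their pairwise greatest common divisors. Using \eqref{eq:count} and $q>4$, we obtain
\begin{equation}
\label{eq:lcm}
\operatorname{lcm}(\omega_v:v\in V)\geq\varepsilon'(q/4)^{|V|nm'/2}\geq\varepsilon'(q/4)^{nmK^{d-1}/2}.
\end{equation}

On the other hand, $x_n$ is a configuration on a torus with $nmK^{d-1}$ cells, and $F$ maps the set of such configurations into itself. Hence $F^{t+P}(x_n)=F^t(x_n)$ for some $t\geq0$ and
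\[
1\leq P\leq|\A|^{nmK^{d-1}}.
\]
As $F$ commutes with all shifts, the same equality holds for each $\sigma^vx_n$. Applying $\pi$, we get
\[
G_q^{st+sP}\bigl(\pi(\sigma^vx_n)\bigr)=G_q^{st}\bigl(\pi(\sigma^vx_n)\bigr).
\]
By Lemma~\ref{lem:period}, every $\omega_v$ divides $sP$. Together with \eqref{eq:lcm}, this yields
\[
\varepsilon'(q/4)^{nmK^{d-1}/2}\leq s\,|\A|^{nmK^{d-1}}
\]
for all large $n$. Letting $n\to\infty$, we conclude that $q/4\leq|\A|^2$.
\end{proof}

\subsection{Corollaries}

Let $G_{q,d}$ be the $d$-dimensional CA that applies $G_q$ independently on every line parallel to $\e$. In particular, $G_{q,1}=G_q$.

\begin{corollary}
\label{cor:states}
Every CA that factor-simulates $G_{q,d}$ has at least $\sqrt q/2$ states.
\end{corollary}

\begin{proof}
Let $F$ factor-simulate $G_{q,d}$, with $\pi,\Lambda,\theta,t,t',y,y'$ as in the definition. The subgroup $\theta(\Lambda)$ has some finite index $k$ in $\Z^d$. So $ky'=\theta(v_1)$ and $k\e=\theta(v_2)$ for some $v_1,v_2\in\Lambda$, with $v_2\neq0$.

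The CA $F'=\sigma^{ky-v_1}F^{kt}$ has the same states as $F$, and it satisfies $\pi\circ F'=G_{q,d}^{kt'}\circ\pi$. After a change of basis of the lattice on which $F'$ acts, we may assume that $v_2=m\e$ for some $m\geq1$. Compose $\pi$ with the restriction to the line $\Z\e$. The resulting map is onto $\B_q^\Z$, so Theorem~\ref{thm:main} applies to it and to $F'$, with $m'=k$ and $s=kt'$.
\end{proof}

\begin{corollary}
\label{cor:universal}
There is no factor-universal CA in any dimension. Moreover, factor simulation has no maximal element: every CA $F$ is factor-simulated by a CA that $F$ does not factor-simulate.
\end{corollary}

\begin{proof}
Let $F$ have alphabet $\A$ and dimension $d$, and take an odd $q>4|\A|^2$. By Corollary~\ref{cor:states}, $F$ does not factor-simulate $G_{q,d}$. The product $F\times G_{q,d}$ factors onto $F$. If $F$ factor-simulated this product, then composing with the second projection would show that it factor-simulates $G_{q,d}$.
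\end{proof}

Taking $q=4k^2+1$ in Corollary~\ref{cor:states} gives an explicit hierarchy.

\begin{corollary}
\label{cor:binary}
For all $k,d\geq1$, there is a $d$-dimensional nearest-neighbor CA with $8k^2+16$ states that is not factor-simulated by any CA with at most $k$ states. In particular, no binary CA factor-simulates the $48$-state automaton $G_{17,d}$.
\end{corollary}

For instance, the Game of Life simulates $G_{17,2}$ on a suitable set of configurations, but no decoding of all its configurations does so.

\section{Future work}
\label{sec:future}

Table~\ref{tab:sim} compares the three simulation relations of \cite{DMOT11} in dimension one. The entries without a reference follow from the existence of a binary intrinsically universal CA.

\begin{table}[htp]
\caption{Universality for the three simulation relations.}
\label{tab:sim}
\centering
\small
\begin{tabular}{p{4.3cm}||c|c|c}
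\textbf{Property} & \textbf{Subsystem} & \textbf{Factor of subsystem} & \textbf{Factor}\\
\hline\hline
One CA simulates all CA with a persistent state & yes & yes & yes \cite{BT10}\\
\hline
One CA simulates all CA & yes & yes & no (Cor.~\ref{cor:universal})\\
\hline
Every CA is simulated by a binary CA & yes & yes & no (Cor.~\ref{cor:binary})
\end{tabular}
\end{table}

The last column shows that a single state can make all the difference. If a persistent state is added to $G_q$, the resulting CA falls under the theorem of Boyer and Theyssier for every $q$. A decoding can then send ill-placed offsets to the new state, where no counter runs.

The automata $G_q$ are not surjective, since the digit $0$ is never produced. Our method therefore does not cover the following case.

\begin{ask}
Is there a one-dimensional CA that factor-simulates all reversible one-dimensional CA?
\end{ask}

Since every CA factor-simulates itself, the number $8k^2+16$ in Corollary~\ref{cor:binary} cannot be replaced by anything smaller than $k+1$. We do not know the right order of growth.

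\begin{ask}
Is there, for every $k$, a CA with $k+1$ states that no CA with $k$ states factor-simulates?
\end{ask}

\end{document}
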